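\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator\coker{coker}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rk{rk}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tf}{\mathrm{tf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Duality on quantum elliptic curves]{Riemann-Roch and Serre Duality on Quantum Elliptic Curves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

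\begin{abstract} Larsen and Lunts proved a Riemann-Roch theorem and a Serre duality theorem for coherent sheaves on the algebraic quantum elliptic curve. We give a short proof of both, and of the symmetry of the Euler form. The point is that the dual of a sheaf $M$ is $\Ext^1(M,A_q)$, which can be computed using either of the two generators of the quantum torus $A_q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} Throughout, $q$ is a nonzero complex number which is not a root of unity, and $A_q$ is the $\bbC$-algebra with invertible generators $z,\sigma$ and the relation $\sigma z=qz\sigma$. Put
$$A=\bbC[z,z^{-1}],\qquad S=\bbC[\sigma,\sigma^{-1}].$$
In \cite{LL}, Larsen and Lunts study the category $\cM$ of left $A_q$-modules that are finitely generated over $A$. It is an algebraic counterpart of the category of coherent sheaves on the quantum elliptic curve of Soibelman and Vologodsky \cite{SV}.

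The main results of \cite{LL} are a Riemann-Roch theorem, a Serre duality theorem, and the symmetry of the Euler form. Numerically, they say that for $M,N\in\cM$
$$\chi(M)=-\rk_SM,\qquad \chi(M)=\chi(M^\vee),\qquad \chi(M,N)=\chi(N,M).$$
The difficulty is that the dual $M^\vee=\Hom_A(M,A)$ is taken over $A$, whereas cohomology is governed by $S$. Thus the heart of the matter is to show that duality preserves the rank over $S$, and also freeness over $S$.

In \cite{LL} this takes several steps. A theorem of Stafford shows that $M$ is cyclic. A division algorithm is used to find a suitable element $p$ in the annihilator of a generator. The dual of $A_q/A_qp$ is computed by means of identities for sums over compositions of integers. Finally, the two assertions are reduced to this computation by separate arguments.

\subsection{The present paper} We reprove these results in full. Theorems \ref{duality}, \ref{rr}, \ref{serre} and Corollary \ref{euler} below are, respectively, Theorems 8.1--8.2, 10.7, 10.8 and Corollary 11.1 of \cite{LL}.

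The idea is to use one lemma twice. A module that is free of rank $n$ over the coefficients of a skew Laurent ring $R$ has an evident resolution by an $n\times n$ matrix, which shows that its $\Ext^1$ into $R$ is again free of rank $n$. Taking $\sigma$ as the variable, we find that $M^\vee=\Ext^1_{A_q}(M,A_q)$. Taking $z$ as the variable, we read off the rank and the freeness of this module over $S$. None of the steps listed above is needed. We assume only the structure theorem for modules over a principal ideal domain, the exactness of localization, and the fact that $\Ext$ can be computed from any free resolution.

The ingredients have a history. The resolution is the classical characteristic sequence of an endomorphism, in its skew form (cf.\ \cite[Ch 7, \S5]{MR}). Our argument is modeled on two familiar facts about $D$-modules: the holonomic dual of a connection is the dual connection \cite[\S2.6]{HTT}, and holonomic duality commutes, up to sign, with the Fourier transform. Holonomic modules over quantum tori were studied by Sabbah \cite{Sab}, and the Riemann-Roch formula is analogous to the theorem of Loeser and Sabbah relating the Euler characteristic to the rank of the Mellin transform \cite{LS}. Lemma \ref{ext} is standard for $q$-difference modules (cf.\ \cite{RSZ}).

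Several easy steps follow \cite{LL} and are proved again here: Lemma \ref{afree}, the bound on $h^0$, the description of torsion objects, and the passage from Serre duality to the Euler form. Lemma \ref{local} is a localized form of \cite[Prop 7.3]{LL} which avoids cyclicity.

\section{The category $\cM$}

\subsection{Definitions and first properties} The monomials $z^i\sigma^j$ form a basis of $A_q$, and
\begin{equation}\label{comm}
z^kg(\sigma)=g(q^{-k}\sigma)z^k\qquad (g\in S,\ k\in\bbZ).
\end{equation}
Let $K=\bbC(\sigma)$, so that $\rk_SM=\dim_K(K\otimes_SM)$. We write $\cM_{\free}$, $\cM_{\tf}$ and $\cM_{\tor}$ for the classes of objects of $\cM$ that are, respectively, free, torsion free and torsion over $S$.

The structure sheaf $\cO\in\cM$ is $A$ with the action $\sigma(a(z))=a(qz)$. For $M,N\in\cM$, the object $\cHom(M,N)\in\cM$ is $\Hom_A(M,N)$ with the action $\sigma\phi=\sigma\circ\phi\circ\sigma^{-1}$. The {\bf dual} of $M$ is $M^\vee=\cHom(M,\cO)$.

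\begin{lemma}\label{afree} Each $M\in\cM$ has a finite basis over $A$.
\end{lemma}

\begin{proof} The annihilator of the $A$-torsion submodule of $M$ is a nonzero ideal of $A$, stable under $a(z)\mapsto a(qz)$. This operator is diagonal in the basis of monomials, with distinct eigenvalues. So the ideal contains a monomial, which is a unit. Hence $M$ is torsion free over the principal ideal domain $A$.
\end{proof}

\subsection{The standard resolution} Let $C$ be a commutative ring and let $R=\bigoplus_{i\in\bbZ}Cx^i$ be a skew Laurent ring over $C$, so that $x$ is a unit and $xC=Cx$. Let $E$ be a left $R$-module with a $C$-basis $e_1,\ldots,e_n$, which we write as a column $e$. Since $x$ acts on $E$ by a semilinear bijection, $xe$ is also a basis. Thus $xe=Te$ with $T\in\GL_n(C)$. Put
$$P=xI_n-T.$$

\begin{lemma}\label{res} (1) The sequence of left $R$-modules
\begin{equation}\label{standard}
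0\to R^{1\times n}\xrightarrow{\ \cdot P\ }R^{1\times n}\xrightarrow{\ \cdot e\ }E\to 0
\end{equation}
is exact.

(2) The right $R$-module $\Ext^1_R(E,R)=R^{n\times1}/PR^{n\times1}$ is free over $C$ of rank $n$, with the classes of the standard columns as a basis.
\end{lemma}

\begin{proof} (1) Grade $R^{1\times n}$ by powers of $x$. Right multiplication by $U=T^{-1}x$ maps the part of degree $i$ bijectively onto the part of degree $i+1$. Hence every row is congruent to a row of degree $0$ modulo the image of $U-1$. Also, for $v\neq0$ the row $v(U-1)$ has nonzero components in at least two degrees. Since $P=T(U-1)$, it follows that $\cdot P$ is injective and that
$$R^{1\times n}=C^{1\times n}\oplus R^{1\times n}P.$$
The map $\cdot e$ is bijective on the first summand and zero on the second.

(2) The formula for $\Ext^1$ comes from applying $\Hom_R(-,R)$ to \eqref{standard}. The argument in (1), applied to columns and to $P=(xT^{-1}-1)T$, gives $R^{n\times1}=C^{n\times1}\oplus PR^{n\times1}$.
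\end{proof}

\subsection{An object of $\cM$ as an $S$-module} Let $S_1\subset K$ be the local ring of $S$ at the point $\sigma=1$.

\begin{lemma}\label{local} For $M\in\cM$, the $S_1$-module $S_1\otimes_SM$ is finitely generated. In particular, $\rk_SM<\infty$.
\end{lemma}

\begin{proof} Let $m\in M$ and $n=\rk_AM$. The elements $m,\sigma m,\ldots,\sigma^nm$ are dependent over $A$, so $wm=0$ for some $0\neq w\in A_q$. After multiplying on the left by a power of $z$, we can write $w=\sum_{i=0}^dz^iw_i(\sigma)$ with $w_0w_d\neq0$. By \eqref{comm}, the relations $z^{k-d}wm=0$ and $z^{-k}wm=0$ show that for $k>d$
$$w_d(q^{-k}\sigma)z^km,\ \ w_0(q^k\sigma)z^{-k}m\ \in\ \sum_{|i|<k}Sz^im.$$
The powers of $q$ are distinct, so $w_d(q^{-k}\sigma)$ and $w_0(q^k\sigma)$ are units of $S_1$ for all large $k$. By induction on $k$, the $S_1$-span of all the $1\otimes z^im$ is generated by finitely many of them. Now let $m$ run through an $A$-basis of $M$.
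\end{proof}

\section{The dual of an object as an $S$-module}

This section is devoted to the following theorem.

\begin{thm}\label{duality} Let $M\in\cM$. Then

(1) $\rk_SM^\vee=\rk_SM$.

(2) If $M\in\cM_{\free}$, then $M^\vee\in\cM_{\free}$.
\end{thm}

The anti-automorphism of $A_q$ that fixes $z$ and inverts $\sigma$ makes $M^\vee$ a right $A_q$-module:
$$f\cdot z=zf,\qquad f\cdot\sigma=\sigma^{-1}f.$$
The left and right actions of $S$ differ by an automorphism of $S$, so they give the same rank and the same notion of freeness. In this section we use the right action.

Choose an $A$-basis $e$ of $M$, write $\sigma e=Te$, and put $P=\sigma I_n-T$. This is the setting of Lemma \ref{res} with $(C,x)=(A,\sigma)$.

\begin{prop}\label{dual is ext} There is an isomorphism of right $A_q$-modules
$$M^\vee\simeq A_q^{n\times1}/PA_q^{n\times1}=\Ext^1_{A_q}(M,A_q).$$
\end{prop}

\begin{proof} Let $f=(f_1,\ldots,f_n)$ be the $A$-basis of $M^\vee$ dual to $\sigma e_1,\ldots,\sigma e_n$. Then $(\sigma^{-1}f_j)(e_i)=\sigma^{-1}(f_j(\sigma e_i))=\delta_{ij}$, and so $(\sigma^{-1}f_j)(\sigma e_i)=T_{ij}$. This says that $f_j\cdot\sigma=\sum_if_i\cdot T_{ij}$, that is, $fP=0$. Therefore $v\mapsto fv$ defines a homomorphism $A_q^{n\times1}/PA_q^{n\times1}\to M^\vee$. By Lemma \ref{res}(2), it takes an $A$-basis to an $A$-basis.
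\end{proof}

\subsection{Proof of Theorem \ref{duality}} Take $C=K$ for part (1) and $C=S$ for part (2). In both cases $E=C\otimes_SM$ is a free $C$-module of rank $r=\rk_SM$, which is finite by Lemma \ref{local}. We have to show that $M^\vee\otimes_SC$ is free of rank $r$ as well.

Let $R=\bigoplus_iCz^i=\bigoplus_iz^iC$ be the skew Laurent ring with the commutation rule \eqref{comm}. It contains $A_q$, and multiplication gives
$$C\otimes_SA_q=R=A_q\otimes_SC.$$
So the functor $R\otimes_{A_q}(-)=C\otimes_S(-)$ is exact. It makes $E$ an $R$-module and turns the standard resolution of $M$ into a resolution
$$0\to R^{1\times n}\xrightarrow{\ \cdot P\ }R^{1\times n}\to E\to0.$$
From this and Proposition \ref{dual is ext} we get isomorphisms of right $C$-modules
$$\Ext^1_R(E,R)\simeq R^{n\times1}/PR^{n\times1}\simeq M^\vee\otimes_{A_q}R\simeq M^\vee\otimes_SC.$$
Now apply Lemma \ref{res}(2) to $E$, this time with $x=z$. It says that the left-hand side is free over $C$ of rank $r$. \qed

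\section{Cohomology of objects in $\cM$}

As in \cite{LL}, $\Ext$ groups are taken in the category of all left $A_q$-modules. Put $H^i(M)=\Ext^i(\cO,M)$ and $h^i(M)=\dim_{\bbC}H^i(M)$. The standard resolution of $\cO$ has $P=\sigma-1$, so
$$H^0(M)=\ker(\sigma-1\colon M\to M),\quad H^1(M)=\coker(\sigma-1\colon M\to M),$$
and the higher groups vanish. We write $\chi(M)=h^0(M)-h^1(M)$.

\subsection{The Riemann-Roch theorem}

\begin{thm}\label{rr} Let $M\in\cM$. Then

(1) $h^0(M)$ and $h^1(M)$ are finite, and $\chi(M)=-\rk_SM$. Thus $\chi(M)$ vanishes exactly when $M\in\cM_{\tor}$.

(2) If $0\neq M\in\cM_{\tf}$, then $h^0(M)=0$ and $h^1(M)=\rk_SM>0$.

(3) $h^0(M)\leq\rk_AM$.
\end{thm}

\begin{proof} (1) The $S$-modules $H^i(M)$ are killed by $\sigma-1$, so localization at $\sigma=1$ does not change them. They are therefore the kernel and cokernel of $\sigma-1$ on $S_1\otimes_SM$. Since $S_1$ is a discrete valuation ring, Lemma \ref{local} gives $S_1\otimes_SM\simeq S_1^r\oplus F$, where $r=\rk_SM$ and $\dim_{\bbC}F<\infty$. On $S_1^r$ the operator $\sigma-1$ is injective, with cokernel $\bbC^r$. On $F$ its kernel and cokernel have the same dimension.

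(2) Here $\sigma-1$ is injective and $\rk_SM>0$, so (1) applies.

(3) On $z^kH^0(M)$ the operator $\sigma$ is the scalar $q^k$. These scalars are distinct, so the map $A\otimes_{\bbC}H^0(M)\to M$ is injective.
\end{proof}

\subsection{The Serre duality theorem}

\begin{thm}\label{serre} Let $M\in\cM$. Then

(1) $\chi(M^\vee)=\chi(M)$.

(2) If $M$ lies in $\cM_{\free}$ or in $\cM_{\tor}$, then $h^i(M^\vee)=h^i(M)$ for $i=0,1$.
\end{thm}

\begin{proof} (1) Combine Theorem \ref{duality}(1) and Theorem \ref{rr}(1).

(2) By (1) it is enough to treat $i=0$. If $M$ is free over $S$, then so is $M^\vee$ by Theorem \ref{duality}(2), and $h^0$ vanishes for both.

If $M$ is torsion over $S$, then it is the direct sum of the generalized eigenspaces $M_\lambda$ of $\sigma$, and $zM_\lambda=M_{q\lambda}$. Let $V$ be the sum of the $M_\lambda$ over a set of representatives of $\bbC^*/q^{\bbZ}$. Then $M=\bigoplus_kz^kV=A\otimes_{\bbC}V$, so $V$ is finite dimensional and $M^\vee=\bigoplus_kz^{-k}V^*$. Put $\tau=\sigma|_V$. The operator $\sigma$ acts on $z^kV\simeq V$ by $q^k\tau$, and on $z^{-k}V^*\simeq V^*$ by the inverse transpose of $q^k\tau$. These two operators have fixed spaces of the same dimension. Summing over $k$ gives $h^0(M)=h^0(M^\vee)$.
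\end{proof}

\begin{example} Let $L=Ae$ be a line bundle of degree $d$, meaning that $\sigma e=cz^de$ with $c\in\bbC^*$. Then $\sigma(z^ie)=cq^iz^{i+d}e$. If $d\neq0$, then $L$ is free over $S$ of rank $|d|$, so $h^0(L)=0$ and $h^1(L)=|d|$. If $d=0$, then $\sigma$ is diagonal with eigenvalues $cq^i$. In that case $h^0(L)=h^1(L)$ equals $1$ when $c\in q^{\bbZ}$, that is, when $L\simeq\cO$, and equals $0$ otherwise. Theorem \ref{serre}(2) applies in both cases, and we recover \cite[Thm 10.4]{LL}.
\end{example}

\section{The Euler form}

For $M,N\in\cM$ put $\chi(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)$.

\begin{cor}\label{euler} For all $M,N\in\cM$ the number $\chi(M,N)$ is well defined and equals $\chi(N,M)$.
\end{cor}

We first express $\Ext$ in terms of cohomology.

\begin{lemma}\label{ext} $\Ext^i(M,N)\simeq H^i(\cHom(M,N))$ for all $i$.
\end{lemma}

\begin{proof} By the standard resolution of $M$, the left-hand side is the cohomology of $P\colon N^{n\times1}\to N^{n\times1}$. For $\phi\in\cHom(M,N)$ we have
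$$P\,\phi(e)=\sigma(\phi(e))-\phi(Te)=\bigl((\sigma-1)\phi\bigr)(\sigma e).$$
Evaluation at $e$ and evaluation at $\sigma e$ are both bijections from $\cHom(M,N)$ to $N^{n\times1}$. They identify $\sigma-1$ with $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}] The dimensions are finite by Lemma \ref{ext} and Theorem \ref{rr}. Since $M$ and $N$ are free over $A$, the pairing
$$\cHom(N,M)\times\cHom(M,N)\to\cO,\qquad(\psi,\phi)\mapsto\tr_A(\psi\circ\phi)$$
is perfect. It is also $\sigma$-equivariant: if an $A$-linear endomorphism $u$ of $M$ has matrix $(u_{ij}(z))$ in the basis $e$, then $\sigma u\sigma^{-1}$ has matrix $(u_{ij}(qz))$ in the basis $\sigma e$. Hence $\cHom(N,M)\simeq\cHom(M,N)^\vee$, and Lemma \ref{ext} and Theorem \ref{serre}(1) give
$$\chi(M,N)=\chi(\cHom(M,N))=\chi(\cHom(N,M))=\chi(N,M).\qedhere$$
\end{proof}

\end{document}
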